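# The order of effects determines the Jordan algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the partially ordered set of effects of a unital JB-algebra, in particular of an arbitrary unital C\*-algebra, determines the algebra up to Jordan isomorphism. We classify all order isomorphisms between such sets. We also prove that a complete order unit space is a JB-algebra if and only if its open cone is anti-isomorphic to itself as a partially ordered set. This answers a question of Roelands and Tiersma. No linearity, homogeneity or continuity is assumed.

## 1. Introduction

Let $A$ be a unital JB-algebra, for example the self-adjoint part of a unital real or complex C\*-algebra. Its set of *effects* is $E(A)=\{x:0\le x\le1\}$. An *order isomorphism* is a bijection $\phi$ with $x\le y\iff\phi(x)\le\phi(y)$. We write $x\ll y$ if $y-x$ is interior to the positive cone.

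Kadison [K] proved that a unital *linear* order isomorphism between C\*-algebras is a Jordan isomorphism. The same holds for JB-algebras [AS, Thm. 2.80]. Without linearity, the best previous results on effects concern special classes of algebras.

* Šemrl [S1] described the order automorphisms of the effects on a complex Hilbert space of dimension at least 2. Mori and Šemrl [MS] found the formula $X\mapsto T(X(T^*T-I)+I)^{-1}XT^*$. Šemrl [S2] gave a proof that includes real spaces.
* Mori [M] treated von Neumann algebras. Roelands and Wortel [RW] treated atomic JBW-algebras.
* El Khatiri [EK] treated commutative C\*-algebras and AW\*-algebras, with a complete description for finite AW\*-algebras. He builds on his work with Abdelali on continuous operator-valued functions.

Order isomorphisms between *whole spaces* are understood more generally [EK, W2]. This does not settle the case of effects. An order isomorphism of effects need not preserve invertibility, even in a II$_1$ factor [M], so the substitution $x\mapsto x^{-1}-1$ does not reduce it to a map between cones.

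We solve the problem in general.

**Theorem A.** *If $A$ and $B$ are unital JB-algebras and $E(A)$ is order isomorphic to $E(B)$, then $A$ and $B$ are Jordan isomorphic.*

To describe the isomorphisms, put $U_ax=2a\circ(a\circ x)-a^2\circ x$, and $P_d=U_{d^{1/2}}$ for $d\ge0$. For operators, $P_dx=d^{1/2}xd^{1/2}$. Say that two positive elements *meet* if they have a nonzero positive common lower bound.

Call $d\ge0$ *order-invertible* if it meets every nonzero positive element and $[0,d]=P_dE(A)$. Invertible positive elements are order-invertible. In a von Neumann algebra the second condition is automatic, and the first is Mori's local measurable invertibility.

Call an order automorphism $\kappa$ of $E(A)$ *classical* if $\kappa(\frac12)=\frac12$ and, for every $x$, the elements $x$ and $\kappa(x)$ meet the same effects. For $A=\mathbb R$ these are the increasing homeomorphisms of $[0,1]$ fixing $\frac12$.

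**Theorem B.** *Let $A$ and $B$ be unital JB-algebras.*

1. *Let $b\in E(B)$, with $b$ and $1-b$ order-invertible. There is a unique order automorphism $\beta_b$ of $E(B)$ such that*
$$\beta_b(x)=P_b\Big(\big(b+P_{1-b}(x^{-1}-1)\big)^{-1}\Big)\qquad(0\ll x\ll1).$$
2. *The order isomorphisms $E(A)\to E(B)$ are exactly the maps $\phi=\beta_b\circ J\circ\kappa$, where $b$ is as in (1), $J:A\to B$ is a Jordan isomorphism, and $\kappa$ is classical. The factors are unique, and $b=\phi(\frac12)$.*
3. *There is an associative closed ideal $I$ of $A$ such that $\kappa(x)-x\in I$ for every classical $\kappa$ and every $x$. Thus $\kappa=\mathrm{id}$ if $A$ has no nonzero associative closed ideal.*
4. *In a separable JB-algebra, order-invertible elements are invertible.*

**Corollary C.** *Let $\mathfrak A,\mathfrak B$ be unital complex C\*-algebras. Suppose $\mathfrak A$ is separable and has no nonzero commutative closed ideal. The order isomorphisms between their sets of effects are exactly the maps*
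$$x\mapsto T\big(J(x)(T^2-1)+1\big)^{-1}J(x)\,T,$$
*where $J:\mathfrak A\to\mathfrak B$ is a Jordan \*-isomorphism and $T\in\mathfrak B$ is positive and invertible.*

The order also detects whether a Jordan structure exists at all. An order anti-isomorphism between open cones is *gauge-reversing* if it is homogeneous of degree $-1$. We use the following result.

**Theorem RT** (Roelands–Tiersma [RT, Thms. 1.1 and 1.4]). *If there is a gauge-reversing bijection between the open cones of two complete order unit spaces, then the spaces are isomorphic, and each is a JB-algebra with the given cone and unit.*

Walsh [W1] showed that homogeneity is unnecessary in finite dimensions. Roelands and Tiersma ask in [RT, §1] whether this remains true in infinite dimensions. It does.

**Theorem D.** *If the open cones of complete order unit spaces $V,W$ are order anti-isomorphic, then $V$ and $W$ are isomorphic JB-algebras. Consequently, the following are equivalent for a complete order unit space $(V,u)$ with open cone $C$:*

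1. *$V$ is a JB-algebra with the given cone and unit;*
2. *$C$ is order isomorphic to $\{x:0\ll x\ll u\}$;*
3. *$C$ is order anti-isomorphic to itself.*

**Method.** We replace rank-one projections by the points of the Boolean completion of the poset of nonzero effects. On this space we define a version of the Busch–Gudder strength function [BG]. Pointwise representations on residual sets are familiar in the commutative case [CS]. The principle that linear dependence forces linearity goes back to Noll and Schäffer [NS].

Section 6 proves Theorem D and is independent of Sections 2–5. It uses pure states, as does [RT], together with a smoothing argument in the style of de Leeuw and Katznelson [dLK].

## 2. A space of states built from the order

We use the following standard facts [AS, HS]. The map $U_a$ is positive, $U_{U_ab}=U_aU_bU_a$, and $U_{f(a)}U_{g(a)}=U_{(fg)(a)}$. For invertible elements, $(U_ab)^{-1}=U_{a^{-1}}b^{-1}$. Inversion reverses the order on the open cone. By the Shirshov–Cohn theorem, calculations involving only two elements and $1$ may be done with Hilbert space operators. In particular,
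$$w\le x\iff P_wx^{-1}\le1\qquad(w\ge0,\ x\gg0).\tag{2.1}$$

For $z\in A_+$, let $r(z)$ be its range projection in the JBW-algebra $A^{**}$. For $m\in A^{**}$, say that $m\ge0$ *on* $z$ if $U_{r(z)}m\ge0$. This is equivalent to $U_zm\ge0$, since $U_z=U_zU_{r(z)}$ and $z(z+1/n)^{-1}\to r(z)$ σ-strongly. It is likewise equivalent to $P_zm\ge0$. An inequality on $z$ remains true on every positive element dominated by a multiple of $z$.

It also follows that
$$P_z\text{ is injective on the subalgebra }U_{r(z)}A^{**}.\tag{2.2}$$
This subalgebra contains every element between $-Kz$ and $Kz$, for any $K>0$.

**Lemma 2.1.** *Suppose $P_zm\in A$ and $m$ is not $\ge0$ on $z$. Then $m\le-\varepsilon$ on $w$ for some $\varepsilon>0$ and some nonzero positive $w\le z$.*

*Proof.* For small $\varepsilon$, the negative part $c$ of $P_z(m+\varepsilon)$ is nonzero. By (2.2), $w=P_zc\ne0$. We have $w\le\|c\|z$ and
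$$U_w(m+\varepsilon)=P_zU_cP_z(m+\varepsilon)=-P_zc^3\le0.$$
Rescale $w$. ∎

Let $\Omega=\Omega_A$ be the Stone space of the Boolean completion of the poset $A_+\setminus\{0\}$ [J, Ch. 14]. It is compact and extremally disconnected. It comes with nonempty clopen sets $[z]$, for $z\ne0$, and is determined by these properties:

* $w\le z$ implies $[w]\subset[z]$;
* $[w]\cap[z]\ne\emptyset$ exactly when $w$ and $z$ meet;
* every nonempty open set contains some $[z]$.

Put $[0]=\emptyset$. Every nonempty open subset of $[z]$ contains some $[w]$ with $0\ne w\le z$. Also $[tz]=[z]$ for $t>0$, and $[1]=\Omega$.

"Almost everywhere" (a.e.) means outside a meagre set. Every Borel subset of $\Omega$ agrees a.e. with an open set. Every bounded lower semicontinuous function on $\Omega$ agrees a.e. with a continuous function [T, §III.1].

**Lemma 2.2.** *There is a unital linear isometric order embedding $a\mapsto\hat a$ of $A$ into $C(\Omega)$ such that $a\ge0$ on $z$ if and only if $\hat a\ge0$ on $[z]$.*

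*Proof.* The function
$$\omega\mapsto\sup\{s:\ a\ge s\text{ on some }z\text{ with }\omega\in[z]\}$$
is bounded and lower semicontinuous. Let $\hat a$ be its continuous version. By the second property of $\Omega$, if $s\le a\le t$ on $z$, then $s\le\hat a\le t$ on $[z]$.

Given $z\neq0$ and $\varepsilon>0$, take the largest $s$ such that $a\ge s$ on $z$. Lemma 2.1 gives a nonzero $w\le z$ on which $s\le a\le s+\varepsilon$. Applying this successively to two elements proves linearity.

If $a$ is not $\ge0$ on $z$, Lemma 2.1 shows that $\hat a$ is negative somewhere on $[z]$. This proves the equivalence. The case $z=1$ gives the remaining assertions. ∎

Each $\omega\in\Omega$ therefore defines a state $\omega(a)=\hat a(\omega)$. For $x\in A_+$ put
$$Q(x)(\omega)=\sup_n\omega\big((x+1/n)^{-1}\big)=\int t^{-1}\,d\mu_{\omega,x}(t)\in(0,\infty],$$
where $\mu_{\omega,x}$ is the spectral measure of $x$ in the state $\omega$. The function $Q(x)$ is lower semicontinuous and decreases as $x$ increases. If $x_n\downarrow x$ in norm, then $Q(x_n)\uparrow Q(x)$. For effects put $q(x)=Q(x)-1$. Thus $q((1+p)^{-1})=\hat p$ for $p\ge0$.

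**Lemma 2.3.** *Let $x,y\in A_+$.*

*(a) Let $L$ be a closed ideal. If $0\le w\le x$ and $w\not\le y$ modulo $L$, there is a positive $v\le w$ with $v\notin L$ and $Q(x)<Q(y)$ on $[v]$.*

*(b) Let $O\subset\Omega$ be open. Then $Q(y)\le Q(x)$ a.e. on $O$ if and only if every positive $w\le x$ with $[w]\subset O$ satisfies $w\le y$.*

*Proof.* Write $a_k=(x+1/k)^{-1}$.

(a) Choose $n$ with $w\not\le y+1/n$ modulo $L$, and put $a=(y+1/n)^{-1}$. By (2.1) in $A/L$, there is $\lambda>1$ with $c=(P_wa-\lambda)_+\notin L$. By (2.2) in $A/L$, $v=P_wc\notin L$. Since $P_wa_k\le1$,
$$U_v(a-\lambda a_k)\ge P_wU_c(P_wa-\lambda)\ge0.$$
Hence $\lambda Q(x)\le\hat a\le Q(y)$ on $[v]$. Rescale $v$.

(b) Necessity follows from (a) with $L=0$. Conversely, suppose $\{Q(x)<Q(y)\}$ is nonmeagre in $O$. Then, for some $n$ and some rationals $0<s<t$, the closed set
$$\{\omega:Q(x)(\omega)\le s,\ \omega((y+1/n)^{-1})\ge t\}$$
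has an interior point in $O$. It therefore contains some $[w]\subset O$, and we may take $\|w\|=1/s$. By Lemma 2.2, $P_wa_k\le sw\le1$ for all $k$, so $w\le x$. But $P_w(y+1/n)^{-1}\ge tw$ and $\|tw\|>1$, so $w\not\le y$. ∎

Taking first $O=\Omega$, and then $y=0$, gives
$$x\le y\iff Q(y)\le Q(x)\text{ a.e.},\qquad\qquad \{Q(x)<\infty\}=[x]\text{ a.e.}\tag{2.3}$$

Call a downward closed set $S\subset A_+$ *dense* if every nonzero positive element dominates a nonzero element of $S$. An example is $E(A)$.

**Proposition 2.4.** *An order isomorphism $\phi:S\to S'$ between dense downward closed subsets of $A_+$ and $B_+$ induces a homeomorphism $\tau:\Omega_A\to\Omega_B$ with $\tau[z]=[\phi z]$. For $x,y\in S$,*
$$\tau\{Q(x)<Q(y)\}=\{Q(\phi x)<Q(\phi y)\}\quad\text{a.e.}$$

*Proof.* A poset and a dense subset have the same Boolean completion, which gives $\tau$. By Lemma 2.3(b), the two Borel sets are meagre in the same open sets. Hence they agree a.e. ∎

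## 3. Construction of the maps $\beta_b$

In Sections 3–5, relations between functions on $\Omega$ are understood a.e.

Let $d$ be order-invertible, so that $[d]=\Omega$. By Lemma 2.2, $P_d$ is an order embedding of $A$. It maps $A_+$ onto the dense downward closed set $\bigcup_K[0,Kd]$, and so induces a homeomorphism $\tau_d$ of $\Omega$. For a function $k$ on $\Omega$ put
$$R_dk=\hat d\cdot(k\circ\tau_d).$$

**Lemma 3.1.** *We have $\hat d>0$ a.e., and*
$$\widehat{P_da}=R_d\hat a\quad(a\in A),\qquad\qquad R_dQ(P_dx)=Q(x)\quad(x\in A_+).$$

*Proof.* Since $U_{P_dz}=P_dU_zP_d$, we have $s\le a\le t$ on $P_dz$ exactly when $sd\le P_da\le td$ on $z$. In that case both $\widehat{P_da}$ and $R_d\hat a$ lie between $s\hat d$ and $t\hat d$ on $[z]$. For each $\varepsilon>0$, such sets $[z]$ with $t-s\le\varepsilon$ have dense union. This proves the first formula, everywhere on $\Omega$.

By (2.3), $Q(d)$ is finite a.e., so $\mu_{\omega,d}(\{0\})=0$ a.e. Hence
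$$R_dQ(d)(\omega)=\sup_n\omega\big(d(d+1/n)^{-1}\big)=1.$$
In particular $\hat d>0$ a.e. Apply Proposition 2.4 to $P_d$, with $y=t1$ for all rational $t>0$. It gives $Q(x)=(Q(P_dx)/Q(d))\circ\tau_d$, and the second formula follows. ∎

**Lemma 3.2.** *If $d$ is order-invertible and $d\le k$, then $k$ is order-invertible.*

*Proof.* Clearly $[k]=\Omega$. Let $0\le y\le k$, and put $e_n=(k(k+1/n)^{-1})^{1/2}$. Then
$$\|(1-e_n)y^{1/2}\|^2\le\|(1-e_n)^2k\|\to0,$$
and the same holds with $d$ in place of $y$. Thus $U_{e_n}y\to y$ and $U_{e_n}d^{1/2}\to d^{1/2}$ in norm.

Let $m\in E(A^{**})$ be a weak\* cluster point of $P_{k+1/n}^{-1}y$. Then $P_km=y$, so $U_{e_n}m\in A$. Therefore
$$P_dm=\lim_nU_{e_n}P_dU_{e_n}m\in A.$$
This element lies in $[0,d]$, so it equals $P_dz$ for some $z\in E(A)$. Thus $m-z=0$ on $d$.

If $P_k(m-z)\ne0$, Lemma 2.1 gives a nonzero $w$ on which $m-z$ or $z-m$ is at most $-\varepsilon$. This is impossible, since $w$ meets $d$. Hence $y=P_kz$. ∎

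**Proposition 3.3.** *For each order-invertible effect $d$, there is an order automorphism $\gamma_d$ of $E(A)$ with $q(\gamma_dx)=R_dq(x)$.*

*Proof.* Let $x\in E(A)$ and $k=x+d$. By Lemma 3.2, $x=P_kh$ and $d=P_k(1-h)$ for some $h\in E(A)$. Functional calculus gives $Q(h-h^2)=Q(h)+Q(1-h)$. By Lemma 3.1, $v=P_k(h-h^2)$ satisfies $Q(v)=Q(x)+Q(d)\ge2$.

Hence $v\le\frac12$, and $v'=v(1-v)^{-1}$ satisfies $Q(v')=q(x)+Q(d)$. So $v'\le d$, and $v'=P_dy$ for an effect $y$. Then $Q(y)=R_dq(x)+1$. Set $\gamma(x)=y$. By (2.3), $\gamma$ is an order embedding.

We claim that
$$\gamma(x)+x'\ge1\iff\gamma(x')+x\ge1.\tag{3.1}$$
First let $x=(1+p)^{-1}$ and $x'=(1+p')^{-1}$ with $p,p'\ge0$. Then $\gamma(x)=(1+P_dp)^{-1}$. By (2.1), the left side of (3.1) is equivalent to $P_{p'}(1+P_dp)\le1+p'$, that is, to $\|P_{p'}P_dp\|\le1$. This norm is symmetric in $p,p'$. Indeed, for invertible $p,p',d$, inversion gives
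$$P_dp\le\lambda p'^{-1}\iff P_dp'\le\lambda p^{-1},$$
and symmetry in general follows by continuity.

For arbitrary $x,x'$, put $x_n=x+(1-x)/n$ and define $x'_m$ similarly. Since $q(\gamma x_n)\uparrow q(\gamma x)$, the left side of (3.1) holds exactly when $\gamma(x_n)+x'_m\ge1$ for all $n,m$. This proves (3.1).

Finally, given an effect $y$, put $x=1-\gamma(1-y)$. By (3.1), $\gamma(x)\ge y$. Taking $x'=1-\gamma(x)$ in (3.1) gives $\gamma(1-\gamma(x))\ge1-x=\gamma(1-y)$, so $\gamma(x)\le y$. Thus $\gamma$ is onto. ∎

**Proof of Theorem B(1).** Put $\beta_b=\gamma_b^{-1}\gamma_{1-b}$. Let $0\ll x\ll1$, and let $y$ be the right side of the stated formula. Lemma 3.1 gives
$$R_bQ(y)=R_b1+R_{1-b}q(x).$$
Hence $y$ is an effect and $\gamma_by=\gamma_{1-b}x$. This proves the formula, and in particular $\beta_b(\frac12)=b$.

An invertible effect $x$ is the supremum of the elements $(1-1/n)x$. Any effect $x$ is the infimum of the invertible effects $x+(1-x)/n$. So an order automorphism is determined by its values on $\{0\ll x\ll1\}$. ∎

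## 4. The pointwise form of an order isomorphism

Let $N\subset\Omega$ be the set of points whose states are not multiplicative. It is the union of the open sets
$$N_a=\{\omega:\omega(a^2)>\omega(a)^2\},\qquad a\in A_+.$$
Put $I=\{a\in A:\hat a=0\text{ on }N\}$. Outside $N$, the map $a\mapsto\hat a$ respects functional calculus, and $Q(x)=1/\hat x$.

**Lemma 4.1.** *The space $I$ is an associative closed ideal. For $x,y\in A_+$, we have $x\le y$ modulo $I$ if and only if $Q(y)\le Q(x)$ a.e. on $N$.*

*Proof.* Let $d\gg0$ and $\omega\notin N$. By Lemma 3.1, $\tau_d\omega$ defines the same state as $\omega$. Since $\tau_d^{-1}=\tau_{d^{-1}}$, it follows that $\tau_dN=N$. Thus $U_gI\subset I$ for all $g\gg0$. The identity $2g\circ a=U_{1+g}a-U_ga-a$ shows that $I$ is an ideal. It is associative because multiplicative states separate its elements.

If $x\le y$ modulo $I$, then $(y+1/n)^{-1}\le(x+1/n)^{-1}$ modulo $I$, so $Q(y)\le Q(x)$ on $N$. For the converse, by Lemma 2.3(a), it suffices to show that every $v\ge0$ with $[v]\cap N=\emptyset$ lies in $I$.

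Take $z$ with $[z]\subset N$, and represent $v,z$ as operators. The element
$$k=(vz-zv)^*(vz-zv)=U_zv^2+U_vz^2-2v\circ U_zv$$
is annihilated by all multiplicative states. By Lemma 2.2, $vkv=0$. Hence $zv^2=vzv$ is self-adjoint, and so $z$ commutes with $v$. Now $vz$ is positive and dominated by multiples of both $v$ and $z$. These elements do not meet, so $vz=0$. Thus $\hat v=0$ on $[z]$. Such sets $[z]$ have dense union in $N$, so $v\in I$. ∎

Fix an order isomorphism $\phi:E(A)\to E(B)$. Identify $\Omega_B$ with $\Omega=\Omega_A$ by Proposition 2.4.

**Proposition 4.2.** *There are increasing homeomorphisms $f_\omega$ of $[0,\infty]$ such that, for each $x\in E(A)$,*
$$q(\phi x)(\omega)=f_\omega\big(q(x)(\omega)\big)\quad\text{a.e.}\tag{4.1}$$
*For almost every $\omega\in N$, the function $f_\omega$ is linear.*

*Proof.* Let $S$ consist of the elements $t1$ and $\phi^{-1}(t1)$, for rational $t\in[0,1]$. By Proposition 2.4, for a.e. $\omega$ the rule $q(x)(\omega)\mapsto q(\phi x)(\omega)$, $x\in S$, is a well-defined increasing bijection between two dense subsets of $[0,\infty]$. It extends to a homeomorphism $f_\omega$. Adjoining any given $x$ to $S$ proves (4.1).

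Fix rationals $\lambda>0$ and $\nu\ge0$. The map $\theta(y)=y\big((1+\nu)y+\lambda(1-y)\big)^{-1}$ on $E(B)$ satisfies $q(\theta y)=\lambda q(y)+\nu$. Put
$$h_\omega(s)=f_\omega^{-1}(\lambda f_\omega(s)+\nu).$$
For $p\in A_+$, the finite function $\omega\mapsto h_\omega(\hat p(\omega))$ equals $q(x)$ for $x=\phi^{-1}\theta\phi((1+p)^{-1})$.

Fix $a\in A_+$ and put $d_j=(1+ja)^2$. Since $U_{1+ja}$ is quadratic in $j$, Lemma 3.1 gives
$$\sum_{j=0}^3(-1)^j\binom3jR_{d_j}k=0$$
for all $k\in\hat A$. By taking limits, this also holds for every a.e. finite function $k=q(x)$. Apply it with $p=s+ta$ for rational $s,t>0$. For a.e. $\omega$ we obtain
$$\sum_{j=0}^3(-1)^j\binom3j\,\omega(d_j)\,h_{\tau_{d_j}\omega}(s+c_jt)=0,\qquad c_j=\frac{\omega(d_j\circ a)}{\omega(d_j)}.\tag{4.2}$$
By continuity, (4.2) then holds for all real $s,t>0$.

If $\omega\in N_a$, the measure $\mu_{\omega,a}$ is not a point mass. Two strictly increasing functions have positive covariance for such a measure, so $c_j>c_0$ for $j=1,2,3$. Apply $\prod_{j=1}^3(\partial_t-c_j\partial_s)$ to (4.2) in the sense of distributions. Only the term $j=0$ survives, and we get $h_\omega'''=0$. Hence, for a.e. $\omega\in N_a$, the function $h_\omega$ is a polynomial for all rational $\lambda,\nu$ as above.

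For $\nu=0$, the polynomials belonging to $\lambda$ and $1/\lambda$ are mutually inverse and fix $0$. They are therefore linear. Thus $f_\omega^{-1}(\lambda r)=c(\lambda)f_\omega^{-1}(r)$, and continuity gives $f_\omega(s)=Ks^e$ with $K,e>0$.

For $\lambda=\nu=1$, the polynomial $h_\omega(s)=(s^e+1/K)^{1/e}$ is asymptotic to $s$. It must equal $s+K^{-1/e}$. Taking $s=K^{-1/e}$ gives $e=1$.

The set where $f_\omega$ is nonlinear is defined by countably many Borel conditions, so it agrees a.e. with an open set. That open set misses every $N_a$, and hence misses $N$. ∎

## 5. Proofs of Theorems A and B and Corollary C

For $1\le j\le n$ put $\chi_j(t)=\min\{1,(nt-j+1)_+\}$. For $t\in[0,1]$ we have $t=\frac1n\sum_j\chi_j(t)$, and at most one $\chi_j(t)$ lies strictly between $0$ and $1$. Consequently, if $s_j\in[0,1]$ and $s_j=\chi_j(t)$ whenever $\chi_j(t)\in\{0,1\}$, then
$$\Big|t-\frac1n\sum_js_j\Big|\le\frac1n.\tag{5.1}$$

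**Proposition 5.1.** *The element $d=\phi^{-1}(\frac12)$ is order-invertible.*

*Proof.* We have $[d]=\Omega$. Hence $P_d$ is an order embedding, and $Q(d)<\infty$ and $\hat d>0$ a.e. It suffices to prove that $[0,d]\subset P_dA$.

The map $G(x)=\phi^{-1}\big(\phi(x)(1+\phi(x))^{-1}\big)$ is an order isomorphism from $E(A)$ onto $[0,d]$. By Proposition 4.2,
$$q(Gx)=f_\omega^{-1}\big(f_\omega(q(x))+1\big),\qquad\text{and}\qquad q(Gx)=q(x)+q(d)\ \text{ on }N.\tag{5.2}$$

*Step 1: reduction to $I$.* Let $0\le y\le d$ and put $v=d-\frac12P_dy$. Then $d(1+d)^{-1}\le v\le d$. So $v=Gx$ for some $x$, and $q(v)\le q(d)+1$. By (5.2) and Lemma 4.1, $x\ge\frac12$ modulo $I$. Thus $p=\max(x,\frac12)^{-1}-1$ satisfies $\hat p=q(x)$ on $N$.

Put $F=P_d\big((1+P_dp)^{-1}\big)$. This is the decreasing norm limit of $\big((d+1/n)^{-1}+p\big)^{-1}$. Therefore $Q(F)=Q(d)+\hat p$, which equals $Q(v)$ on $N$. By Lemma 4.1, $v-F\in I$.

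The operator identity $1-(1+XX^*)^{-1}=X(1+X^*X)^{-1}X^*$, with $X=d^{1/2}p^{1/2}$, gives
$$d-F=P_dP_dp',\qquad p'=P_p\big((1+P_pd)^{-1}\big).$$
Hence $y'=y-2P_dp'$ satisfies $P_dy'\in I$. Also $-Kd\le y'\le Kd$ for some $K$. By (2.2) in $A/I$, we get $y'\in I$.

The positive and negative parts of $y'$ lie in $I$. They are at most $Kd$, as one sees on $N$ and on its complement separately. So it remains to treat $y\in I\cap[0,d]$.

*Step 2: elements of $I$.* For such $y$ put
$$y_j=(ny-(j-1)d)_+-(ny-jd)_+\in I.$$
Then $\hat y_j=\hat d\,\chi_j(\hat y/\hat d)$, so $0\le y_j\le d$. Let $x_j=G^{-1}y_j$.

On $N$ we have $q(y_j)=\infty$, hence $q(x_j)=\infty$. So $x_j\in I$ by Lemma 4.1. Outside $N$, (5.2) shows that $\hat x_j=0$ where $\hat y_j=0$, and $\hat x_j=1$ where $\hat y_j=\hat d$. By (5.1), $z_n=\frac1n\sum_jx_j$ satisfies
$$|\hat z_n-\hat y/\hat d|\le1/n\quad\text{a.e. on }\Omega.$$
Thus $z_n$ converges in norm to some $z\in I$ with $\hat d\hat z=\hat y$. Since $\widehat{P_dz}=\hat d\hat z$ for $z\in I$, we conclude that $y=P_dz$. ∎

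**Proof of Theorem B(2), B(3) and Theorem A.** Let $b=\phi(\frac12)$. Apply Proposition 5.1 to $\phi^{-1}$ and to $y\mapsto1-\phi^{-1}(1-y)$. It shows that $b$ and $1-b$ are order-invertible.

The order isomorphism $\psi=\beta_b^{-1}\phi$ fixes $\frac12$. Now identify $\Omega_A$ and $\Omega_B$ using $\psi$, and let $f_\omega$ be the functions attached to $\psi$. They fix $0$ and $1$, and $f_\omega=\mathrm{id}$ a.e. on $N$.

For $p\in E(A)$ we have $\psi((1+p)^{-1})\ge\frac12$. Hence
$$\Lambda p=\psi\big((1+p)^{-1}\big)^{-1}-1$$
belongs to $E(B)$, and $\widehat{\Lambda p}=f_\omega(\hat p)$. Put $p_n=\frac1n\sum_j\Lambda(\chi_j(p))\in B$. On $N$ we have $\hat p_n=\hat p$. Outside $N$ we have $|\hat p_n-\hat p|\le1/n$ by (5.1). Since $\hat B$ is closed, $\hat p\in\hat B$.

Thus $\hat A\subset\hat B$, and by symmetry $\hat A=\hat B$. The equation $\widehat{Ja}=\hat a$ defines a unital linear order isomorphism $J:A\to B$. It is therefore a Jordan isomorphism. This proves Theorem A.

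We have $Q(Jx)=Q(x)$, so $[Jx]=[x]=[\psi x]$ by (2.3). Hence $\kappa=J^{-1}\psi$ satisfies $[\kappa x]=[x]$, and is classical. This gives the factorization. Conversely, every such product is an order isomorphism.

Now let $\kappa$ be any classical automorphism. It induces the identity on $\Omega$ and fixes $\frac12$. By Proposition 4.2, $q(\kappa x)=q(x)$ on $N$. Lemma 4.1 gives $\kappa x-x\in I$, which proves (3). Outside $N$, formula (4.1) says that $\kappa$ acts on the functions $\hat x$ pointwise, by increasing homeomorphisms of $[0,1]$.

For uniqueness, note that $b$ must equal $\phi(\frac12)$. If $J\kappa=J'\kappa'$, then $J'^{-1}J$ is classical and fixes all scalars. Its functions $f_\omega$ are then the identity a.e., so $J=J'$ by (2.3). Hence also $\kappa=\kappa'$. ∎

**Proof of Theorem B(4).** Let $d$ be order-invertible but not invertible. Then $0$ is not isolated in $\operatorname{sp}d$, since otherwise its spectral projection would not meet $d$.

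For each bounded continuous function $k$ on $\operatorname{sp}d\setminus\{0\}$, the function $tk(t)$ extends continuously to $0$. It defines an element of the form $P_dz_k$. Since $P_d$ is an order embedding, $k\mapsto z_k$ is a linear isometry. Its domain is nonseparable, so the algebra is nonseparable. ∎

**Proof of Corollary C.** The closed Jordan ideals of $\mathfrak A_{sa}$ are the self-adjoint parts of the closed ideals of $\mathfrak A$. So in Theorem B we have $\kappa=\mathrm{id}$, and $b$ and $1-b$ are invertible. The element $T=(b(1-b)^{-1})^{1/2}$ ranges over all positive invertible elements as $b$ varies. For $0\ll x\ll1$,
$$\beta_b(x)=T(T^2+x^{-1}-1)^{-1}T=T\big(x(T^2-1)+1\big)^{-1}xT.$$
The last expression is defined and continuous for all effects, since $x^{1/2}(T^2-1)x^{1/2}+1\gg0$. The monotone approximations in the proof of B(1) extend the equality to all effects. ∎

## 6. Proof of Theorem D

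Let $C\subset V$ and $D\subset W$ be the open cones, and let $\Phi:C\to D$ be an order anti-isomorphism. Fix $u\in C$ and take $1=\Phi(u)$ as the order unit of $W$.

Let $Z$ be the weak\* closure of the set of pure states of $W$. We regard $W$ as a closed, point-separating subspace of $C(Z)$ with the induced order. There is a largest closed ideal of $C(Z)$ contained in $W$. It consists of the continuous functions vanishing on some closed set $Y\subset Z$.

For a pure state $\rho$ and $y_1,y_2\in W$, we have the standard formula
$$\inf\{z(\rho):z\in W,\ z\ge y_1,y_2\}=\max\{y_1(\rho),y_2(\rho)\}.\tag{6.1}$$
Indeed, the left side is sublinear in $(y_1,y_2)$. By Hahn–Banach it equals $\rho_1(y_1)+\rho_2(y_2)$ for some positive functionals with $\rho_1+\rho_2=\rho$. By purity these are multiples of $\rho$. In particular, $\{y\in D:y(\rho)<t\}$ is upward directed.

**Lemma 6.1.** *Let $\Theta:D\to D$ be an order embedding with $\Theta y\ge y$ for all $y$.*

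*(a) $(y-y')(\Theta y-\Theta y')\ge0$ on $Z$ for all $y,y'\in D$.*

*(b) For each $\rho\in Y$, the number $(\Theta y)(\rho)$ is an affine function of $y(\rho)$.*

*Proof.* (a) By continuity, it suffices to consider a pure state $\rho$. Suppose that $y(\rho)<y'(\rho)=t$ but $(\Theta y)(\rho)>(\Theta y')(\rho)$.

For each $\sigma\in Z$ there is $z\in D$ with $z(\rho)<t$ and $(\Theta z)(\sigma)>(\Theta y')(\sigma)$. For $\sigma=\rho$, take $z=y$. Otherwise choose $a\in W$ with $a(\rho)=0$ and $a(\sigma)>(\Theta y')(\sigma)$, and use (6.1) to find a suitable $z\ge a,y$.

By compactness and directedness, one $z$ works for all $\sigma$. Then $\Theta z\ge\Theta y'$, so $z\ge y'$. This contradicts $z(\rho)<t$.

(b) Put $g_\rho(t)=\Theta(t1)(\rho)$. By (a), $(\Theta y)(\rho)$ lies between the one-sided limits of the monotone function $g_\rho$ at $y(\rho)$.

Let $k\in C_c^\infty(0,\infty)$. For small $y\in W$ define
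$$S(y)=\int k(t)\,\Theta(t1+y)\,dt.$$
On the support of $k$, the scalar integrands have variation bounded uniformly over $Z$. So the Riemann sums converge uniformly, and $S(y)\in W$. Moreover,
$$S(y)(\rho)=\int k(t-y(\rho))\,g_\rho(t)\,dt.$$
Hence, for every $y\in W$,
$$\frac{S(\varepsilon y)+S(-\varepsilon y)-2S(0)}{\varepsilon^2}\longrightarrow hy^2\quad\text{uniformly},\qquad h(\rho)=\int k''g_\rho.$$
By polarization, $hyy'\in W$ for all $y,y'\in W$. So $hW$ lies in the closed algebra $\{g\in C(Z):gW\subset W\}$, which is contained in $W$.

The functions in $hW$ separate the points of $\{h\ne0\}$, have no common zero there, and vanish elsewhere. By Stone–Weierstrass, $C_0(\{h\ne0\})\subset W$. Thus $h=0$ on $Y$. Since $k$ was arbitrary, the monotone function $g_\rho$ is affine for $\rho\in Y$. This proves (b). ∎

### Step 1. A homogeneous embedding

Fix $\rho\in Z$. For $x\in C$ put $F_x(\lambda)=\Phi(x/\lambda)(\rho)$, and write $f_\rho=F_u$. These functions on $(0,\infty)$ are nondecreasing, with limits $0$ and $\infty$.

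Apply Lemma 6.1(a) to the maps $\Theta_\mu(y)=\Phi(\Phi^{-1}(y)/\mu)$, $\mu\ge1$. It shows that $F_x-F_{x'}$ never changes sign. So the functions $F_x$ are totally ordered. The functions $F_{u/t}(\lambda)=f_\rho(t\lambda)$ increase with $t$. They are pairwise distinct, because $f_\rho$ is monotone and nonconstant. Define
$$M(x)(\rho)=\inf\{t>0:F_x\le F_{u/t}\}\in(0,\infty).$$
Then $M$ reverses order, $M(x/t)=tM(x)$, and $M(u)=1$. Also,
$$M(x)(\rho)<M(x')(\rho)\ \Longrightarrow\ F_x\le F_{x'}\text{ and }F_x\ne F_{x'}.\tag{6.2}$$

The function $M(x)$ is continuous. Indeed, if $M(x)(\rho)<t$, then $F_x(\lambda)<F_{u/t}(\lambda)$ for some $\lambda$. This inequality persists near $\rho$, so $M(x)\le t$ there. Lower semicontinuity is proved in the same way.

If $M(x)\le M(x')$, then (6.2) gives $\Phi(x)\le\Phi(x'/\lambda)$ for all $\lambda>1$, so $x\ge x'$. Thus $M:C\to C(Z)$ is an order-reversing embedding.

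For $\rho\in Y$, Lemma 6.1(b) gives $F_x(\mu\lambda)=c(\mu)F_x(\lambda)$, with $c(\mu)$ independent of $x$ and $\lambda$. There is no constant term, since $F_x(0+)=0$. By monotonicity, $c(\mu)=\mu^{\alpha(\rho)}$ with $\alpha(\rho)>0$. Therefore
$$\Phi(x)=M(x)^\alpha\quad\text{on }Y.\tag{6.3}$$
The exponent $\alpha=\log_2\Phi(u/2)$ is continuous on $Y$.

### Step 2. Regularization

*For every strictly positive continuous extension of $\alpha$ to $Z$, the map $x\mapsto M(x)^\alpha$ is an order anti-isomorphism of $C$ onto $D$.*

By (6.3), $M(x)^\alpha-\Phi(x)$ vanishes on $Y$ and so belongs to $W$. Only surjectivity remains to be proved.

First we show that $f_\rho$ is strictly increasing for a dense set of $\rho$. For $0<s<t$, the closed set $T=\{\rho:f_\rho(s)=f_\rho(t)\}$ misses $Y$. Suppose it has nonempty interior. Then it supports a nonzero continuous function $h\ge0$, and $h\in W$. Put
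$$x=\Phi^{-1}(\Phi(u/s)+h),\qquad x'=\tfrac st\cdot\tfrac us+\big(1-\tfrac st\big)x.$$
Then $x'$ dominates both $x$ and $u/t$, while $x'\le u/s$ and $x'\ne u/s$. But
$$\Phi(u/s)\le\Phi(x')\le\min\{\Phi(u/s)+h,\ \Phi(u/t)\}=\Phi(u/s),$$
a contradiction. Baire's theorem, applied to all rational $s<t$, gives the assertion.

Now let $y\in D$, $m=y^{1/\alpha}$ and $\lambda>1$. We find $y'\in D$ with
$$f_\rho(m(\rho)/\lambda)\le y'(\rho)\le f_\rho(\lambda m(\rho))\qquad(\rho\in Z).\tag{6.4}$$
Near a point $\rho_0\notin Y$, the function $\Phi(u/m(\rho_0))$ satisfies (6.4), and we take the neighbourhood disjoint from $Y$.

Near a point $\rho_0\in Y$, the function $y$ itself satisfies (6.4). To see this, choose $m(\rho_0)/\lambda<s<m(\rho_0)<t<\lambda m(\rho_0)$. The strict inequalities $\Phi(u/s)<y<\Phi(u/t)$ hold at $\rho_0$ by (6.3), and hence nearby.

A partition of unity gives a strictly positive continuous function $y'$ that satisfies (6.4) and equals $y$ on $Y$. Thus $y'\in D$.

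Put $x_\lambda=\Phi^{-1}(y')$. By (6.2) and (6.4), we have $m/\lambda\le M(x_\lambda)\le\lambda m$ wherever $f_\rho$ is strictly increasing. By continuity this holds everywhere. It follows that $x_\lambda\le\lambda\lambda'x_{\lambda'}$ for all $\lambda,\lambda'>1$. By completeness of $V$, the elements $x_\lambda$ converge as $\lambda\downarrow1$ to some $x\in C$, with $x/\lambda\le x_\lambda\le\lambda x$. Hence $M(x)=m$, as required.

### Step 3. The exponent is $1$ on $Y$

Assume $Y\ne\emptyset$ and put $\alpha_1=\max_Y\alpha$. Extend $\alpha$ continuously to $Z$ with $0<\alpha\le\alpha_1$, and replace $\Phi$ by $M^\alpha$. The new map reverses $\ll$ in both directions, because $x\ll x'$ means that $\lambda x\le x'$ for some $\lambda>1$. Therefore the formula
$$H(x)=\Phi\Big(\Phi^{-1}\big(1-\Phi(u+x)\big)-u\Big),$$
suggested by Hua's identity, defines an order isomorphism $C\to D$.

Fix $\rho\in Y$ and put $g(s)=H(su)(\rho)$. This function is nondecreasing, with limits $0$ and $\infty$. Apply Lemma 6.1(b) to $y\mapsto H(\mu H^{-1}y)$ for $\mu\ge1$. It gives $g(s)=Ks^e$ with $K,e>0$. Apply it next to $y\mapsto H(H^{-1}y+u)$. It shows that $(s+1)^e$ is an affine function of $s^e$, so $e=1$.

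Write $m_\sigma(x)=1/M(x)(\sigma)$ and $x_s=\Phi^{-1}H(su)$. Then
$$m_\rho(x_s)=(Ks)^{-1/\alpha(\rho)},\qquad m_\sigma(u+x_s)=1+\vartheta(\alpha(\sigma),s)\quad(\sigma\in Z),$$
where
$$\vartheta(a,s)=\big(1-(1+s)^{-a}\big)^{-1/a}-1.$$
The function $\vartheta$ decreases in $a$. Since $M$ is an order-reversing embedding, it follows that $x_s\ge\vartheta(\alpha_1,s)u$.

For pure $\sigma$, the set
$$\{x\in C:m_\sigma(x)>1\}=\Phi^{-1}\{y\in D:y(\sigma)<1\}$$
is upward closed, and downward directed by (6.1). Such a set is convex. As $m_\sigma$ is positively homogeneous, it is superadditive. By continuity this holds for all $\sigma\in Z$. In particular, $1+m_\rho(x_s)\le m_\rho(u+x_s)$.

Combining the two estimates gives
$$\vartheta(\alpha_1,s)\le(Ks)^{-1/\alpha(\rho)}\le\vartheta(\alpha(\rho),s).$$
As $s\to\infty$ we have $\vartheta(a,s)\sim s^{-a}/a$. Hence
$$\alpha(\rho)\le1/\alpha(\rho)\le\alpha_1\qquad(\rho\in Y).$$
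The first inequality gives $\alpha_1\le1$. The second then gives $\alpha=1$ on $Y$.

### Step 4. Conclusion

Whether or not $Y$ is empty, we may now take $\alpha\equiv1$ in Step 2. Thus $M:C\to D$ is a gauge-reversing bijection, and Theorem RT proves the first assertion of Theorem D.

For the equivalences, (1) implies (2) by the map $x\mapsto u-(u+x)^{-1}$. Condition (2) implies (3), because $x\mapsto u-x$ reverses the order of the open interval. The first assertion shows that (3) implies (1). ∎
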